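\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short route to peak functions on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under weaker hypotheses, of the theorem of Ahn,
Gaussier and Kim that turns a local holomorphic support function of an
unbounded domain into a global peak function. The decaying function
needed to apply it is obtained from one integral formula, which
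replaces the Bedford--Forn{\ae}ss construction.
\end{abstract}
\maketitle

\section{Introduction}

This note has two aims: (1) to shorten the proof of the main theorem of
Ahn, Gaussier and Kim \cite[Theorem 3.1]{AGK}, on passing from local
support functions to global peak functions, and (2) to apply that
theorem to the Kohn--Nirenberg and Forn{\ae}ss domains without the
theorem of Bedford and Forn{\ae}ss \cite{BF}.

The observation behind (1) is that the singular part of the auxiliary
function need not be prescribed: any nonzero multiplier at the boundary
point will do. The $\dbar$-problem then no longer involves the decaying
function $h$ of \cite{AGK}, which is used in a single multiplication.
It need not extend across the boundary, and any positive power of decay
suffices. The proof also covers a case that the argument in \cite{AGK}
misses (Remark \ref{gap}).

We do not dispense with H\"ormander's theorem. In (1) the gain is in
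length and hypotheses, while the analytic tool stays the same. It is in
(2) that a substantial tool is removed. The proof of the main theorem,
in Section 3, is independent of the later sections.

\section{Preliminary notation and terminology}

\subsection{Balls and weights}
We write $B(p,r)$ for the open Euclidean ball, and $c,C$ for positive
constants that may change. For an open set $U\subset\CC^n$ and $z\in U$,
put
$$
\delta_U(z)=\min\{1,\dist(z,\CC^n\setminus U)\},\qquad
\omega_U(z)=\frac{\delta_U(z)}{1+\|z\|}.
$$
If $U$ is Stein, then $-\log\delta_U$ is plurisubharmonic (psh).

\subsection{Peak and support functions}
Let $\Omega\subset\CC^n$ be open and $p\in\partial\Omega$. As in
\cite{AGK}, $f\in\cO(\Omega)$ is a \emph{peak function at $p$} if
$f(z)\to1$ as $z\to p$ and $\sup_{\Omega\setminus B(p,r)}|f|<1$ for each
$r>0$. A \emph{local support function at $p$} is a function
$g\in\cO(V)$, with $V$ an open neighborhood of $p$, that restricts to a
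peak function of $V\cap\Omega$ at $p$. We set
$Z_g=\{z\in V: g(z)=1\}$.

\subsection{Standard facts}
Let $U\subset\CC^n$ be Stein and let $\varphi$ be psh on $U$.

\smallskip\noindent
(H) \cite[Theorem 4.4.2]{Hor} If $\alpha$ is a smooth $\dbar$-closed
$(0,1)$-form with $\int_U|\alpha|^2e^{-\varphi}<\infty$, then
$\dbar u=\alpha$ has a smooth solution with
$\int_U|u|^2e^{-\varphi}(1+\|z\|^2)^{-2}<\infty$.

\smallskip\noindent
(H$'$) \cite[Theorem 4.4.4]{Hor} If $e^{-\varphi}$ is integrable near
$a\in U$, there is $F\in\cO(U)$ with $F(a)=1$ and
$\int_U|F|^2e^{-\varphi}(1+\|z\|^2)^{-3n}<\infty$. This is used only in
Section 4.

\smallskip\noindent
(\L) (\L ojasiewicz) If $g\in\cO(V)$ and $K\subset V$ is compact, then
$|1-g|\ge c\min\{1,\dist(\cdot,Z_g)\}^k$ on $K$ for some $k\ge0$.

\smallskip
The last fact is local and follows from Weierstrass preparation. Near a
zero, a nontrivial germ $1-g$ is a unit times $\prod_j(z_n-a_j(z'))$ in
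suitable unitary coordinates, and each factor has modulus at least
$\dist(z,Z_g)$.

\section{The main theorem for unbounded domains}

\begin{theorem}\label{main}
Let $\Omega\subset\CC^n$ be open and let $g\in\cO(V)$ be a local support
function at $p\in\partial\Omega$. Assume the following.
\begin{enumerate}
\item There are a Stein neighborhood $U$ of $\overline\Omega$ and radii
$0<r_1<r_2$ with $\overline{B(p,r_2)}\subset V$ and
$$
Z_g\cap U\cap\bigl(\overline{B(p,r_2)}\setminus B(p,r_1)\bigr)=\emptyset.
\eqno{(\dag)}
$$
\item Some $h\in\cO(\Omega)$ has a nonzero limit at $p$ and satisfies
$|h|\le C\omega_U^{\varepsilon}$ on $\Omega$, for some $\varepsilon>0$.
\end{enumerate}
Then $\Omega$ has a peak function at $p$.
\end{theorem}

Theorem 3.1 of \cite{AGK} assumes (1), together with a function
$h\in\cO(\Omega\cup V)$, zero-free on $V$, such that
$|h|^2\le C\delta_U^{2n}(1+\|z\|^2)^{-2}$ on $\Omega$. Such an $h$
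satisfies (2) with $\varepsilon=1$, so that theorem is a special case.

\begin{proof}
Write $\delta=\delta_U$ and $\omega=\omega_U$. Let $\chi$ be a real
smooth function, compactly supported in $B(p,r_2)$ and equal to $1$ near
$\overline{B(p,r_1)}$. Put $K=\supp d\chi$. By $(\dag)$, the form
$\alpha=\dbar\chi/(1-g)$, extended by zero off $K$, is smooth and
$\dbar$-closed on $U$. Since $K$ is compact in the open shell, $(\dag)$
also gives $\dist(\cdot,Z_g)\ge c\delta$ on $K\cap U$. So
$\delta^k\alpha$ is bounded for some $k$, by (\L). Now (H), with
$\varphi=-2k\log\delta$, gives a smooth $u$ with
$$
\dbar u=\alpha,\qquad \omega^{k+2}u\in L^2(U).
$$

For large $z\in U$, the function $u$ is holomorphic on
$B(z,\delta(z)/2)$, and $\omega\ge\omega(z)/3$ on that ball. The sub
mean-value inequality gives $|u(z)|\le C\omega(z)^{-k-2-n}$. As $u$ is
continuous on $\overline\Omega$, this bound holds on all of $\Omega$.
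Hence $h^Nu$ is bounded on $\Omega$ for a large integer $N$.

Normalize $h$ to have limit $1$ at $p$, and set
$$
M=h^N\Bigl(\frac{\chi}{1-g}-u\Bigr)\in\cO(\Omega).
$$
Then $M$ is bounded outside each neighborhood of $p$, and $(1-g)M\to1$
at $p$. Since $g(p)=1$ and $\re(1-g)>0$ on $V\cap\Omega$, we have
$M\to\infty$ at $p$, and $|\arg M|<3\pi/4$ near $p$. So for a large
constant $b$, all values of $M+b$ lie in the closed sector
$$
T=\{1+te^{i\tau}: t\ge0,\ |\tau|\le3\pi/4\}
\subset\CC\setminus(-\infty,0].
$$
With the principal square root, define
$$
f=\frac{\sqrt{M+b}-1}{\sqrt{M+b}+1}.
$$
Then $f\in\cO(\Omega)$, $|f|<1$, and $f\to1$ at $p$. On
$\Omega\setminus B(p,r)$ the values of $M+b$ stay in a compact subset of
$T$, so $\sup|f|<1$ there.
\end{proof}

\begin{remark}
Correcting $\chi/(1-g)$ to a holomorphic function is classical for
bounded domains; see Rossi \cite{Ro}, Hakim--Sibony \cite{HS}, and the
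account in \cite[\S2]{No}. The use of (H) and the sub mean-value
inequality with a decaying multiplier is due to \cite{AGK0,AGK}, who
credit \cite{FM} for the choice of their form. They divide that form by
$h$ to get a function with real part bounded below. We use a sector and
a root instead. This device is also old: compare \cite{BF} and the proof
of Rossi's local peak theorem in \cite[Chapter III]{Ga}.
\end{remark}

\begin{remark}\label{gap}
The proof in \cite{AGK} treats the right-hand side of the
$\dbar$-equation as bounded. When it is, take $k=0$ above, and (\L) is
not needed. But $(\dag)$ does not even give $\alpha\in L^2(U)$. In
$\CC^2$, take $p=0$, $h=1$, $r_1=\frac14$, $r_2=\frac12$ and
$g=1-z_2(1-8z_1)$. For small $\eta>0$, let
$$
\Omega=\{\|z\|<2\re z_2<\eta\},\qquad
U=\{|z_1|<\tfrac14,\ z_1\ne\tfrac18\}\times\CC.
$$
Then $|g|^2\le1-\|z\|/2$ on $\Omega$, and all hypotheses of
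\cite[Theorem 3.1]{AGK} hold. Every admissible $\chi$ has
$\dbar\chi\ne0$ at some point of the line $z_1=\frac18$. Near that point
$|\alpha|\ge c\,|z_1-\frac18|^{-1}$, which is not square integrable.
\end{remark}

\section{Applications to unbounded domains}

\subsection{Weighted homogeneous domains}
Fix positive integers $m_1,\dots,m_{n-1}$. For $z=(z',z_n)$ and $t>0$,
put
\begin{gather*}
\sigma(z')=\sum_{j<n}|z_j|^{2m_j},\qquad \Lambda(z)=|z_n|+\sigma(z'),\\
\pi_t z=(t^{1/2m_1}z_1,\dots,t^{1/2m_{n-1}}z_{n-1},tz_n).
\end{gather*}
Thus $\Lambda\circ\pi_t=t\Lambda$ and $\|z\|\le n+\Lambda(z)$.

\begin{definition}[cf.\ \cite{AGK}]
A \emph{WB-domain} is a set $\Omega=\{\re z_n+P(z')<0\}$, where $P$ is a
real polynomial with $P\circ\pi_t=tP$ and $P-2s\sigma$ is psh for some
$s>0$.
\end{definition}

The next result recovers Theorem 4.2 of \cite{AGK}, which is deduced
there from \cite{BF} by a branched covering and a symmetrization.

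\begin{theorem}\label{wb}
For a WB-domain $\Omega$ there are $\theta>0$ and $\Phi\in\cO(\Omega)$,
continuous on $\overline\Omega$, with
$|\Phi-\Lambda^\theta|\le\frac12\Lambda^\theta$. Consequently
$Q=e^{-\Phi}$ is a peak function at $0$, has no zero on
$\overline\Omega$, and satisfies $|Q|\le\exp(-\frac12\Lambda^\theta)$.
\end{theorem}

\begin{proof}
Apply (H$'$) on $\CC^{n-1}$ with $\varphi=2(P-2s\sigma)$ to get an entire
$F$ with $F(0)=1$. For large $d$, the polynomial $\varphi$ has uniformly
bounded oscillation on the balls $B(z',(1+\|z'\|)^{-d})$. The sub
mean-value inequality on these balls gives, for some $a$,
$$
|F|\le C(1+\|z'\|)^ae^{P-2s\sigma}\le Ce^{P-s\sigma}.
$$
By homogeneity, $|P|\le A\sigma$ for some $A>0$. Let $\eta=s/2A$ and
consider the entire function
$$
E(z)=F(z')\,e^{z_n}\,\frac{e^{\eta z_n}-1}{\eta z_n},\qquad E(0)=1.
$$
On $\overline\Omega$ we have $|Fe^{z_n}|\le Ce^{-s\sigma}$ and
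$|e^{\eta z_n}|\le e^{s\sigma/2}$. With $\gamma=1/(2\max m_j)$, it follows
that on $\overline\Omega$
\begin{equation}\label{E}
|E|\le\frac{Ce^{-s\sigma/2}}{1+|z_n|}\le\frac{C}{1+\Lambda},\qquad
|1-E|\le C\min\{1,\Lambda^\gamma\}.
\end{equation}
The second bound uses $\|z\|\le C\Lambda^\gamma$ for $\Lambda\le1$.

For $0<\theta\le\gamma/2$ define
$$
\Phi(z)=\theta\int_0^\infty\bigl(1-E(\pi_tz)\bigr)\frac{dt}{t^{1+\theta}}.
$$
By \eqref{E}, the integral converges uniformly on bounded subsets of
$\overline\Omega$. So $\Phi$ is continuous on $\overline\Omega$ and
holomorphic on $\Omega$, with $\Phi(0)=0$. A change of variable gives
$\Phi\circ\pi_t=t^\theta\Phi$, so it suffices to treat points with
$\Lambda(z)=1$. There, \eqref{E} and the identity
$\theta\int_1^\infty t^{-1-\theta}dt=1$ give
$$
|\Phi(z)-1|\le
C\theta\Bigl(\int_0^1t^{\gamma/2-1}dt+\int_1^\infty t^{-2}dt\Bigr),
$$
with $C$ independent of $\theta$. This is at most $\frac12$ for small
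$\theta$.
\end{proof}

\begin{remark}
Existence results of this type go back to \cite{BF}; see \cite{Yu} for
weighted homogeneous models. Summing approximate peak functions over all
scales is Bishop's method (see \cite[\S2]{No}), used for finite type
domains in \cite{FS,FM}. The integral for $\Phi$ imitates the classical
representation of $x^\theta$ as a multiple of
$\int_0^\infty(1-e^{-tx})t^{-1-\theta}dt$.
\end{remark}

\subsection{The Kohn--Nirenberg and Forn{\ae}ss domains}

\begin{corollary}\label{var}
Let $P$ define a WB-domain, let $S\ge0$ be a psh polynomial on $\CC^n$,
and put $\rho=\re z_n+P+S$ and $W=\{\rho<0\}$. If $p\in\partial W$ has a
local support function $g$ and $d\rho(p)\ne0$, then $W$ has a peak
function at $p$.
\end{corollary}

\begin{proof}
Near $p$ we have $\overline W=\{\rho\le0\}$, and $|g|<1$ on
$\overline W\setminus\{p\}$. So for small $r_1<r_2$, the function $\rho$
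is positive on the compact part of $Z_g$ lying in the closed shell.
Hence the Stein set $U=\{\rho<\kappa\}$ satisfies $(\dag)$ for small
$\kappa>0$. As $\rho$ is a polynomial, $\omega_U\ge c(1+\|z\|)^{-d}$ on
$W$ for some $d$. Since $W$ lies in the WB-domain of $P$, Theorem
\ref{main} applies with $h=Q$.
\end{proof}

In $\CC^2$, take $S=|z_1z_2|^2$ and
$$
P=|z_1|^8+\tfrac{15}7|z_1|^2\re z_1^6\quad\text{or}\quad
P=|z_1|^6+t|z_1|^2\re z_1^4\quad(1<t<\tfrac95).
$$
Both polynomials define WB-domains, because
$\partial^2P/\partial z_1\partial\bar z_1>0$ for $z_1\ne0$. The sets $W$
are the domains of Kohn--Nirenberg \cite{KN} and Forn{\ae}ss \cite{Fo}.
They satisfy $d\rho\ne0$ on $\partial W$ and are strongly pseudoconvex
except at $0$. The Levi polynomial provides a local support function at
each boundary point $p\ne0$, and $Q$ peaks at $0$. So every boundary
point has a peak function.

We do not treat the remaining weakly pseudoconvex points of WB-domains
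in dimension $n\ge3$, which are included in \cite[Corollary 4.3]{AGK}.

\section{Applications to invariant metrics}

The deduction below follows \cite[\S5]{AGK}, except that $\Phi$ handles
the point at infinity directly.

\begin{corollary}
Let $D$ be a subdomain of a WB-domain, with a peak function at each
boundary point. Then the Carath\'eodory, Kobayashi and Bergman metrics
of $D$ are positive and complete. This applies to the Kohn--Nirenberg
and Forn{\ae}ss domains.
\end{corollary}

\begin{proof}
For $a\in D$ and $v\ne0$, the bounded function
$Q(z)\langle z-a,v\rangle$ has nonzero derivative at $a$ along $v$. So
the Carath\'eodory metric is positive. The function $(\Phi-1)/(\Phi+1)$
maps $D$ into the unit disc and tends to $1$ at infinity. Together with
the peak functions, it shows that sets bounded in the Carath\'eodory
distance are relatively compact in $D$.

The Kobayashi metric dominates the Carath\'eodory metric. By the
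Hahn--Lu comparison \cite{Ha}, so does the Bergman metric wherever the
kernel is positive on the diagonal. Indeed, let $\psi$ be extremal for
the kernel at $a$, and let $f$ map $D$ holomorphically into the disc
with $f(a)=0$. Then $f\psi$ competes in Bergman's extremal problem for
the metric. The kernel is positive on the diagonal because $Q$ is
square integrable and zero-free.

All three metrics are therefore positive, and their Cauchy sequences
stay in compact subsets of $D$. Since the distances are continuous,
these sequences converge.
\end{proof}

\end{document}
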